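\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Effective Iitaka fibrations in positive characteristic]{Effective Iitaka fibrations on minimal varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
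We study pluricanonical systems on good minimal models of arbitrary dimension and arbitrary positive Kodaira dimension $d$ in characteristic $p>0$. Suppose that the generic fiber of the Iitaka fibration of $X$ is regular and geometrically reduced. We prove that $|m\ell\delta K_X|$ defines the Iitaka fibration for all $m\geq (80\cdot 3^dd^3(1+\nu))^d$. Here $\ell K_X$ is Cartier and trivial on the generic fiber, $\delta$ is the index of this fiber, and $\nu$ is the maximal order of its Jacobian ideal. The bound involves neither $p$ nor $\dim X$, and the geometric fibers are allowed to be non-normal. Hodge theory is replaced by a positivity theorem for the relative canonical divisor, with a correction term proportional to $\nu$.
\end{abstract}
\maketitle

\section{Introduction}
\textbf{Conventions:} (1) The ground field $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$. By a \emph{fibration} we mean a morphism $f:X\to Y$ of normal projective varieties with $f_*\cO_X=\cO_Y$. Its generic fiber $X_\eta$ is a variety over $\KK=k(Y)$.
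\smallskip

(2) Divisors are Weil divisors. For a $\Q$-divisor $D$ on a normal variety $X$, the space $H^0(X,D)$ consists of $0$ and the rational functions $\varphi$ with $\dv\varphi+D\geq0$. We call $D$ \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective $\Q$-divisor. For $X$ projective, $D$ is \emph{pseudo-effective} if $D+A$ is $\Q$-effective for each ample $\Q$-Cartier $\Q$-divisor $A$. This is the case whenever there is a $\Q$-divisor $D'$ such that $D'+tD$ is $\Q$-effective for arbitrarily large $t$.
\smallskip

(3) Let $V$ be a regular, geometrically integral projective variety over a field. Its \emph{index} $\delta(V)$ is the greatest common divisor of the degrees of its closed points. Its \emph{Jacobian order} $\nu(V)$ is the largest order of its Jacobian ideal at a closed point (Section \ref{sec:jac}). Thus $\nu(V)=0$ exactly when $V$ is smooth.
\bigskip

The effective Iitaka fibration problem asks for which $m$ the system $|mK_X|$ is guaranteed to define the Iitaka fibration of $X$, up to birational equivalence. Over $\mathbb C$, Birkar and Zhang \cite{BZ16} bounded $m$ in terms of the dimension and two invariants of the general fiber, starting from the canonical bundle formula of Fujino and Mori \cite{FM00}. A bound that depends only on the dimension is given in the recent preprint \cite{OAI26}.

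In characteristic $p$, elliptic surfaces were treated by Katsura and Ueno \cite{KU85}. Lei Zhang \cite{Zha22} obtained explicit bounds for minimal terminal threefolds of general type that are irregular or Gorenstein. He pointed out in \cite[Section 1.3]{Zha22} that nothing was known in intermediate Kodaira dimension, even for threefolds, because the results from Hodge theory are not available. Some of these results are in fact false. The generic fiber of a fibration on a smooth variety is regular, but it need not be smooth, and $K_{X/Y}$ can then fail to be pseudo-effective (\cite{Ra78}; see also \cite{CEKZ21}).

In this paper we prove an effective Iitaka fibration theorem for good minimal models in every dimension and every positive characteristic (Theorem \ref{thm:main}). As in \cite{BZ16}, the bound is expressed through invariants of the generic fiber. The proof uses neither resolution of singularities nor the minimal model program, and it requires no $F$-splitting or $F$-purity of the geometric fibers.

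\subsection{Positivity for fibrations with singular geometric fibers}
The known positivity theorems for $K_{X/Y}$ in characteristic $p$ assume that the geometric generic fiber has mild $F$-singularities, has enough Frobenius stable sections, or is not uniruled (\cite{Pat14,Eji17,Pat20}). Our first result measures how far positivity can fail without such assumptions.

We denote by $\eps(L)$ the generic Seshadri constant of $L$ (Section \ref{sec:sesh}). A divisor is \emph{nef along $X_\eta$} if, after any small ample perturbation and away from a subset of codimension two in $Y$, its stable base locus does not meet $X_\eta$ (Definition \ref{def:free}). If $Y$ is smooth and $f$ is flat, such a divisor is pseudo-effective.

\begin{thm}[=Theorem \ref{thm:pos}]\label{thm:intro-pos}
Let $f:X\to Y$ be a fibration with $d=\dim Y\geq1$. Assume that $X_\eta$ is regular and geometrically reduced and that $K_{X_\eta}$ is nef. Put $\nu=\nu(X_\eta)$. Let $L$ be an ample $\Q$-Cartier integral divisor on $Y$, and let $h\geq 1+d/\eps(L)$ be rational.

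(i) The divisor $K_{X/Y}+\nu(K_X+hf^*L)$ is nef along $X_\eta$.

(ii) If $Y$ is a curve of positive genus, then $(1+\nu)K_X-f^*K_Y$ is nef along $X_\eta$.

(iii) If $K_X\sim_\Q f^*D$ for a $\Q$-Cartier $\Q$-divisor $D$ on $Y$, then $(1+\nu)D+\nu hL-K_Y$ is pseudo-effective.
\end{thm}

For $\nu=0$ this is the familiar semipositivity of $K_{X/Y}$. For every $\nu\geq1$, the coefficient $1+\nu$ in (ii) is the smallest one that is valid in all characteristics (Remark \ref{rem:sharp}).

The proof alternates between two trace maps. The trace of the relative Frobenius produces sections twisted by $K_{X/Y}$, but they may be forced to vanish where $X_\eta$ is not smooth. The trace of the absolute Frobenius removes this vanishing, because $X_\eta$ is regular, and it does so at the cost of $\nu$ copies of $K_X+hf^*L$.
\medskip

The error term in (iii) is large when $\eps(L)$ is small, and no lower bound for $\eps(L)$ is known in advance. The following criterion tolerates an error of this size.

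\begin{thm}[=Theorem \ref{thm:crit}]\label{thm:intro-crit}
Let $Y$ be a normal projective variety of dimension $d\geq1$, let $L$ be an ample $\Q$-Cartier integral divisor on $Y$, and put $\eps=\min\{1,\eps(L)\}$. Let $\alpha$ be a positive integer. Assume that

(a) $L^{\dim V}\cdot V\geq1$ for all subvarieties $V$ meeting some dense open subset of $Y$, and

(b) $aL-K_Y$ is pseudo-effective for all rational $a>\alpha/\eps$.

\noindent Then $|mL|$ is birational for every $m\geq\big(16\cdot3^dd^2(\alpha+2d+2)\big)^d$.
\end{thm}

\subsection{Effectivity of the Iitaka fibration}
Let $K_X$ be semiample, with Iitaka fibration $f:X\to Y$. The multisections of $f$ show that a controlled multiple of $K_X$ descends to a divisor $L$ satisfying (a), and Theorem \ref{thm:intro-pos} supplies (b). This gives our main result. Set
$$M(d,\nu)=\big(80\cdot3^dd^3(1+\nu)\big)^d.$$

\begin{thm}\label{thm:main}
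Let $X$ be a normal projective variety such that $K_X$ is $\Q$-Cartier and semiample. Let $f:X\to Y$ be the associated fibration, and assume that $d=\dim Y\geq1$ and that $X_\eta$ is regular and geometrically reduced. Let $\ell$ be a positive integer such that $\ell K_X$ is Cartier and $\ell K_{X_\eta}\sim0$, and put $\delta=\delta(X_\eta)$ and $\nu=\nu(X_\eta)$. Then for every integer $m\geq M(d,\nu)$ the map defined by $|m\ell\delta K_X|$ is birationally equivalent to $f$.
\end{thm}

The generic fiber is regular as soon as the singular locus of $X$ does not dominate $Y$. It is then geometrically reduced if $d=1$ (\cite[Lemma 7.2]{Ba01}). The same holds if $p\nmid\delta$, because a regular variety is smooth at a closed point with separable residue field.

\begin{cor}\label{cor:main}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ semiample and $d=\kappa(X)\geq1$. Let $b$ be the order of $K_{X_\eta}$ in $\mathrm{Pic}(X_\eta)$. Each of the following systems defines the Iitaka fibration.

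(1) $|24mK_X|$ for $m\geq M(d,4)$, if $X_\eta$ is an abelian variety, a K3 surface, an Enriques surface or a quasi-elliptic curve.

(2) $|mbcK_X|$ for $m\geq M(d,0)$, if $X_\eta$ is smooth and its Euler number is $\pm c$ with $c>0$.

(3) $|mbvK_X|$ for $m\geq M(d,(n-d+1)v)$, if $X_\eta$ is geometrically reduced and has a projective embedding of degree $v$ over $\KK$.
\end{cor}

No bound on a polarization of the fiber is needed in (1) and (2). When $d=\dim X$ we have $\delta=1$ and $\nu=0$. In that case Theorem \ref{thm:main} gives, for the complete pluricanonical systems and with much larger constants, a version in all dimensions of the Gorenstein case of \cite[Theorem 1.3]{Zha22}.

\subsection{Further remarks and questions}\mbox{}\par
(1) We do not obtain a bound that depends only on $\dim X$. We assume that a good minimal model is given, and the bound involves its Cartier index. In particular, torsors of unbounded index under abelian varieties are not covered uniformly, and inseparable Iitaka fibrations are not covered at all. It would be interesting to know whether $\nu(V)$ is bounded in terms of $\dim V$ when $K_V\equiv0$ and the base field has bounded transcendence degree over $k$.
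\smallskip

(2) The Frobenius stable subsystems of \cite{Zha22} cannot replace $|mK_X|$ in intermediate Kodaira dimension. They are all empty if $X$ is a product with a supersingular elliptic curve. This is why we take the final trace on $Y$, and why we need to control $K_Y$.
\smallskip

(3) Several ingredients of the proofs come from earlier work. The combination of the trace map with Mumford regularity is due to Keeler \cite{Ke08} and Schwede \cite{Sch14}, and its combination with Seshadri constants is due to Musta\c{t}\u{a} and Schwede \cite{MS14}. The absolute trace on a generic fiber is exploited in \cite{Zha22} and \cite{EP23}, and the relative trace is studied in \cite{PSZ18}. Bounding a threshold by feeding it back into a generation statement is Viehweg's method; see \cite{PS14}. The proof of Theorem \ref{thm:intro-crit} carries over to Hasse derivatives the approach of Demailly \cite{Dem93} and Ein--Lazarsfeld--Nakamaye \cite{ELN96}, together with the gap argument of \cite{EKL95}. A different approach to Seshadri constants in characteristic $p$, in dimension at most three, appears in \cite{Ros26}.
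\medskip

Section \ref{sec:pre} collects facts on Seshadri constants, Jacobian ideals and trace maps. Theorems \ref{thm:intro-pos} and \ref{thm:intro-crit} are proved in Sections \ref{sec:pos} and \ref{sec:crit}, which are independent of each other. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Section \ref{sec:iitaka}.

\section{Preliminaries}\label{sec:pre}

\subsection{The absolute trace map}\label{sec:abs}
For an integral divisor $M$ on a normal variety $X$, duality for the absolute Frobenius gives a map
$$\Tr^e:F^e_*\cO_X(K_X+qM)\to\cO_X(K_X+M).$$
It satisfies $\Tr^e(g^qs)=g\Tr^e(s)$ for $g\in k(X)$. Let $x$ be a regular point of $X$, not necessarily closed, and let $g\in\cO_{X,x}\setminus\fm_x^{[q]}$. Then the restriction of $\Tr^e$ to the multiples of $g$ is surjective at $x$, because $g$ is part of a basis of the free module $F^e_*\cO_{X,x}$. This applies in particular when $\ord_xg<q$.

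\subsection{Seshadri constants}\label{sec:sesh}
Let $Y$ be a normal projective variety of dimension $d\geq1$, let $\KK=k(Y)$, and let $L$ be an ample $\Q$-Cartier $\Q$-divisor. For a smooth closed point $y$ put
$$\eps(L,y)=\inf_{C\ni y}\frac{L\cdot C}{\mult_yC},\qquad \eps(L)=\sup_y\eps(L,y),$$
where $C$ runs over the curves through $y$. For $0<s<\eps(L)$, the smooth closed points with $\eps(L,y)>s$ form a dense open set $U_s$. If $y\in U_s$, then $H^0(Y,mL)$ surjects onto $\cO_{Y,y}/\fm_y^{\lceil sm\rceil}$ for all large $m$ such that $mL$ is Cartier. The same holds simultaneously at two distinct points of $U_s$, with $s/2$ in place of $s$. These facts follow in any characteristic from Seshadri's criterion, openness of ampleness and Serre vanishing on the blowups; see \cite[Sections 5.1 and 5.4]{Laz04} and \cite{MS14}.

We need the following form of the argument of \cite{MS14} for Weil divisors.

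\begin{lem}\label{lem:jets}
Let $G_0$ and $G$ be $\Q$-divisors on $Y$, and suppose that $G-cL$ is pseudo-effective for a rational number $c>0$.

(i) If $c\,\eps(L)>d$, then $H^0(Y,G_0+qG)$ spans $\KK$ over $\KK^q$ for all $q\gg0$.

(ii) If $c\,\eps(L)>2d$ and $G$ is integral, then $|K_Y+G|$ is birational.
\end{lem}
\begin{proof}
In case (ii) put $G_0=K_Y$. Choose rational numbers $c''<c'<c$ and $s<\eps(L)$ such that $c''s>d$ in case (i) and $c''s>2d$ in case (ii). For a sufficiently divisible $l$, the divisor $lG$ is integral, $lc'L$ and $lc''L$ are Cartier, and $lG\sim lc'L+E$ with $E\geq0$. Let $U$ be the complement in $U_s$ of the supports of $E$, $G$ and $G_0$. Writing $q=al+j$ with $0\leq j<l$, we get
$$\lfloor G_0+qG\rfloor\sim alc''L+\big(\lfloor G_0+jG\rfloor+al(c'-c'')L\big)+aE.$$
For $q\gg0$ the sheaf associated with the middle term is globally generated. Hence $H^0(Y,G_0+qG)$ separates, at any one or two points of $U$, all the jets that $H^0(Y,alc''L)$ separates.

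In case (i), $H^0(Y,G_0+qG)$ therefore surjects onto $\cO_{Y,y}/\fm_y^{dq}$ for $y\in U$ and $q\gg0$, and hence onto $\cO_{Y,y}/\fm_y^{[q]}$. By Nakayama's lemma it generates $\cO_{Y,y}$ over $\cO_{Y,y}^q$, and (i) follows.

In case (ii), let $I$ be the ideal sheaf $\fm_y^2$ or $\fm_y\fm_{y'}$, where $y\neq y'$ are points of $U$. Since $\fm_y^{2dq}\subseteq(\fm_y^2)^{[q]}$ and $\fm_y^{dq}\subseteq\fm_y^{[q]}$, the space $H^0(Y,K_Y+qG)$ surjects onto $\cO_Y/I^{[q]}$ for $q\gg0$. The map $\Tr^e$ is surjective on $U$ and sends multiples of $I^{[q]}$ to multiples of $I$. So $H^0(Y,K_Y+G)$ surjects onto $\cO_Y/I$. It thus separates points and tangent vectors on $U$.
\end{proof}

\subsection{The Jacobian order}\label{sec:jac}
Let $V$ be a regular, geometrically integral projective variety of dimension $r$ over a field $\KK$. It is a local complete intersection, and the image of the natural map $\Omega^r_{V/\KK}\to\omega_V$ is $J\cdot\omega_V$, where $J=\mathrm{Fitt}_r(\Omega_{V/\KK})$ is the Jacobian ideal. We set
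$$\nu(V)=\max\{\ord_xJ\mid x\in V\text{ closed}\},\qquad \ord_xJ=\max\{j\mid J_x\subseteq\fm_x^j\}.$$
Note that the order is taken on $V$ itself, before any extension of $\KK$. The next lemma shows in particular that $\nu(V)$ is finite.

\begin{lem}\label{lem:nu}
If $r\geq1$ and $A$ is very ample on $V$, then $\nu(V)\leq(K_V+(r+1)A)\cdot A^{r-1}$.
\end{lem}
\begin{proof}
Since $\KK(V)/\KK$ is separable, there are $s_0,\dots,s_r\in H^0(V,A)$ such that the $s_i/s_0$ form a separating transcendence basis. The expression $\sum_i(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_r$ defines a nonzero section of $J\cdot\omega_V((r+1)A)$. Let $P$ be its divisor. Let $x\in V$ be closed and let $\bar x\in V_{\bar\KK}$ lie over $x$. A local equation of $P$ belongs to $\fm_{\bar x}^{\ord_xJ}$. Hence
$$\ord_xJ\leq\mult_{\bar x}P_{\bar\KK}\leq P\cdot A^{r-1}.\qedhere$$
\end{proof}

\subsection{The relative trace map}\label{sec:rel}
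Let $f:X\to Y$ be a fibration whose generic fiber is regular and geometrically reduced. Then $X_\eta$ is geometrically integral. Put $r=\dim X_\eta$. Let $Y^0$ be the largest smooth open subset of $Y$ over which $f$ is flat, and let $X^0$ be the smooth locus of $f^{-1}(Y^0)$. The complements of $Y^0$ in $Y$ and of $X^0$ in $f^{-1}(Y^0)$ have codimension at least two, and $X_\eta\subseteq X^0$. Every $\Q$-divisor on $Y$ can be pulled back to $X^0$, and on $X^0$ we set $K_{X/Y}=K_X-f^*K_Y$.

Let $X'$ be the base change of $X^0$ by $F^e:Y^0\to Y^0$. The absolute Frobenius of $X^0$ factors as
$$X^0\xrightarrow{\ \Phi\ }X'\xrightarrow{\ \pi\ }X^0,$$
where $\Phi$ is the relative Frobenius. The morphism $X^0\to Y^0$ is flat and Gorenstein, so its dualizing sheaf $\omega=\cO_{X^0}(K_{X/Y})$ commutes with base change. Duality for $\Phi$ thus gives a map $\Phi_*\omega\to\pi^*\omega$ (see \cite[Section 2]{PSZ18}). Pulling sections of $\pi^*\omega$ back by $\Phi$, we obtain an additive map
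$$\theta:\omega\to\omega^{\otimes q},$$
which is linear over $f^{-1}\cO_{Y^0}$ and over $\cO_{X^0}^q$. So for integral divisors $M$ on $X^0$ and $G$ on $Y$ it induces a map
\begin{equation}\label{eq:theta}
\theta:H^0(X^0,K_{X/Y}+qM+f^*G)\to H^0(X^0,qK_{X/Y}+qM+f^*G).
\end{equation}

Where $f$ is smooth, $\Phi_*\omega\to\pi^*\omega$ is the iterated relative Cartier operator. It sends $(x_1\cdots x_r)^{q-1}dx_1\wedge\dots\wedge dx_r$ to $\pi^*(dx_1\wedge\dots\wedge dx_r)$ for any local functions $x_i$. Since $X'_\eta$ is integral, this identity holds for local functions at every point of $X_\eta$. Therefore
\begin{equation}\label{eq:image}
\mathrm{Im}\big(\Phi_*\omega_{X_\eta}\to\pi^*\omega_{X_\eta}\big)\supseteq J\cdot\pi^*\omega_{X_\eta}.
\end{equation}

\section{Positivity for fibrations with regular generic fiber}\label{sec:pos}
We keep the notation and assumptions of Section \ref{sec:rel}, and suppose that $d=\dim Y\geq1$. Put $\nu=\nu(X_\eta)$. Fix an ample $\Q$-Cartier integral divisor $L$ on $Y$ and a very ample divisor $A_0$ on $X_\eta$. For a $\Q$-divisor $B$ on $X^0$ we write $B_\eta=B|_{X_\eta}$ and
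$$\Gamma(B)=H^0(X^0,B)\subseteq H^0(X_\eta,B_\eta).$$

\begin{defn}\label{def:free}
A $\Q$-divisor $B$ on $X^0$ is \emph{free along $X_\eta$} if, for each closed point $x\in X_\eta$, some effective $\Q$-divisor $\Xi\sim_\Q B$ on $X^0$ does not pass through $x$. Equivalently, $\Gamma(lB)$ generates $\cO_{X_\eta}(lB_\eta)$ for sufficiently divisible $l$. We call $B$ \emph{nef along $X_\eta$} if $A+tB$ is free along $X_\eta$ for every ample Cartier divisor $A$ on $X$ and every rational $t>0$.
\end{defn}

The divisors that are free along $X_\eta$ form a convex cone, which contains the pullbacks of the $\Q$-effective divisors on $Y$. By Serre's theorem it also contains $A+tB$ for any fixed $B$, any ample $A$ and all sufficiently small $|t|$.

\subsection{Lifting sections from the generic fiber}

\begin{lem}\label{lem:span}
Let $B_0$ and $B$ be $\Q$-divisors on $X^0$. Assume that $B$ is free along $X_\eta$ and that $B_\eta$ is ample. Let $c>0$ be rational. Then for $q\gg0$ the space $\Gamma(B_0+q(B+cf^*L))$ spans $H^0(X_\eta,(B_0+qB)_\eta)$ over $\KK$. If $c\,\eps(L)>d$, it even spans it over $\KK^q$.
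\end{lem}
\begin{proof}
Choose $l$ with $lB$ integral, and a finite dimensional subspace $W\subseteq\Gamma(lB)$ that generates $\cO_{X_\eta}(lB_\eta)$. Then $W$ defines a finite morphism from $X_\eta$ to a projective space. So for $0\leq j<l$ the module
$$\bigoplus_{a\geq0}H^0\big(X_\eta,(B_0+(al+j)B)_\eta\big)$$
is finitely generated over $\mathrm{Sym}(W\otimes_k\KK)$. Choose homogeneous generators for these $l$ modules. Viewed on $X^0$, they acquire extra poles only along finitely many vertical divisors, and these poles are bounded by $f^*G_1$ for some effective divisor $G_1$ on $Y$. Hence $\Gamma(B_0+qB+f^*G_1)$ spans $H^0(X_\eta,(B_0+qB)_\eta)$ over $\KK$ for every $q$.

Now multiply by $H^0(Y,qcL-G_1)$. For $q\gg0$ this space is nonzero. If $c\,\eps(L)>d$, it spans $\KK$ over $\KK^q$ by Lemma \ref{lem:jets} (i).
\end{proof}

The relative trace adds a copy of $K_{X/Y}$, and the vanishing that it forces has order at most $\nu$.

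\begin{lem}\label{lem:relative}
Let $M$ be an integral divisor on $X^0$ such that $M_\eta-rA_0$ is ample, and assume that $M+sf^*L$ is free along $X_\eta$ for some $s\in\Q$. Then for every rational $s'>s$ and every closed point $x\in X_\eta$ there is an effective $\Q$-divisor
$$P\sim_\Q K_{X/Y}+M+s'f^*L\qquad\text{with}\qquad\ord_xP\leq\nu.$$
\end{lem}
\begin{proof}
Let $q\gg0$, and consider the sheaf $\mathcal G=\Phi_*\cO_{X_\eta}(K_{X_\eta}+qM_\eta)$ on $X'_\eta$. By Serre vanishing,
$$H^i\big(X'_\eta,\mathcal G(-i\pi^*A_0)\big)=H^i\big(X_\eta,K_{X_\eta}+q(M_\eta-iA_0)\big)=0\qquad(1\leq i\leq r).$$
So $\mathcal G$ is globally generated, by Mumford regularity. It follows from (\ref{eq:image}) that the sections $\theta(\sigma)$, for $\sigma\in H^0(X_\eta,K_{X_\eta}+qM_\eta)$, generate a subsheaf containing $J^{[q]}\cdot\cO_{X_\eta}(qK_{X_\eta}+qM_\eta)$. Hence one of them vanishes at $x$ to order at most $q\nu$.

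Fix a rational $s''$ with $s<s''<s'$. Since $\theta$ is $\KK$-linear, Lemma \ref{lem:span} allows us to choose this $\sigma$ in
$$\Gamma(K_{X/Y}+qM+qs''f^*L)\subseteq\Gamma(K_{X/Y}+qM+f^*\lceil qs''L\rceil).$$
By (\ref{eq:theta}), the zero divisor of $\theta(\sigma)$, divided by $q$, is an effective $\Q$-divisor
$$P'\sim_\Q K_{X/Y}+M+\tfrac1qf^*\lceil qs''L\rceil$$
with $\ord_xP'\leq\nu$. For $q\gg0$ the divisor $s'L-\frac1q\lceil qs''L\rceil$ is $\Q$-effective. We obtain $P$ by adding to $P'$ the pullback of an effective representative of it.
\end{proof}

The absolute trace removes vanishing of order less than one, at the cost of one copy of $K_X$.

\begin{lem}\label{lem:absolute}
Let $M$ be an integral divisor on $X^0$, let $x\in X_\eta$ be a closed point, and let $\Delta\geq0$ be a $\Q$-divisor on $X^0$ with $\ord_x\Delta<1$. Assume that
$$M-\Delta\sim_\Q B+cf^*L,$$
where $B$ is free along $X_\eta$, the divisor $B_\eta-rA_0$ is ample, and $c\,\eps(L)>d$. Then some section in $\Gamma(K_X+M)$ does not vanish at $x$.
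\end{lem}
\begin{proof}
Changing $B$ within its $\Q$-linear equivalence class, we may assume that $M-\Delta=B+cf^*L$. Let $q\gg0$ and put
$$N_q=K_X+qM-\lceil q\Delta\rceil=\lfloor K_X+q(B+cf^*L)\rfloor.$$
We have $\ord_x\lceil q\Delta\rceil<q$. By Section \ref{sec:abs}, the map
$$\Tr^e:F^e_*\cO_{X^0}(N_q)\to\cO_{X^0}(K_X+M)$$
is therefore surjective at $x$. Let $\mathcal G$ be the restriction of its source to $X_\eta$. The divisors $\lfloor qB_\eta\rfloor$ differ from multiples of a fixed integral multiple of $B_\eta$ by only finitely many divisors, so Serre vanishing gives
$$H^i\big(X_\eta,\mathcal G(-iA_0)\big)=H^i\big(X_\eta,K_{X_\eta}+\lfloor q(B_\eta-iA_0)\rfloor\big)=0\qquad(1\leq i\leq r).$$
Hence $\mathcal G$ is globally generated, and there is $\sigma\in H^0(X_\eta,(N_q)_\eta)$ such that $\Tr^e(\sigma)$ does not vanish at $x$.

By Lemma \ref{lem:span} we can write $\sigma=\sum t_i^q\sigma_i$ with $t_i\in\KK$ and $\sigma_i\in\Gamma(N_q)$. Then $\Tr^e(\sigma)=\sum t_i\Tr^e(\sigma_i)$. So one of the sections $\Tr^e(\sigma_i)\in\Gamma(K_X+M)$ does not vanish at $x$.
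\end{proof}

\subsection{The positivity theorem}

\begin{thm}\label{thm:pos}
Assume that $K_{X_\eta}$ is nef, and let $h\geq1+d/\eps(L)$ be rational.

(i) The divisor $K_{X/Y}+\nu(K_X+hf^*L)$ is nef along $X_\eta$.

(ii) If $Y$ is a curve of positive genus, then $(1+\nu)K_X-f^*K_Y$ is nef along $X_\eta$.

(iii) If $K_X\sim_\Q f^*D$ for a $\Q$-Cartier $\Q$-divisor $D$ on $Y$, then $(1+\nu)D+\nu hL-K_Y$ is pseudo-effective.
\end{thm}
\begin{proof}
(i) Fix an ample Cartier divisor $A$ on $X$ and a rational number $\mu>\nu$. For rational $t\geq0$ put
$$B_t=A+t(K_{X/Y}+\mu K_X)$$
and
$$\phi(t)=\inf\{s\in\Q_{\geq0}\mid B_t+sf^*L\text{ is free along }X_\eta\}.$$
The divisor $(B_t)_\eta$ is ample. So a multiple of it is generated by finitely many sections, and their vertical poles can be absorbed by a multiple of $f^*L$. Thus $\phi(t)$ is finite. The function $\phi$ is convex and $\phi(0)=0$. Moreover $B_t+sf^*L$ is free along $X_\eta$ for every rational $s>\phi(t)$.
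\smallskip

\textbf{Claim.} For each rational $t\geq0$ there is a rational $t'>t$ such that
$$\phi(t')-\phi(t)\leq\mu h(t'-t).$$

Choose a positive integer $c$ such that $cB_t$ is integral and $c(B_t)_\eta-rA_0$ is ample, and put $t'=t+1/c$. Let $s>\phi(t)$ be rational. By Lemma \ref{lem:relative}, for each closed point $x\in X_\eta$ there is an effective
$$P_x\sim_\Q K_{X/Y}+cB_t+csf^*L$$
with $\ord_xP_x\leq\nu$. The divisor $\Delta_x=P_x/\mu$ satisfies
$$\ord_x\Delta_x<1,\qquad K_X+\Delta_x\sim_\Q\frac c\mu\,(B_{t'}+sf^*L).$$
Choose an integer $N>c/\mu$ such that $NB_{t'}$ is integral and $(N-c/\mu)(B_{t'})_\eta-rA_0$ is ample. Let $u$ be the smallest integer with
\begin{equation}\label{eq:u}
u>\Big(N-\frac c\mu\Big)\phi(t')+\frac{cs}\mu+\frac d{\eps(L)}.
\end{equation}
The divisor $M=NB_{t'}+uf^*L-K_X$ is integral and does not depend on $x$, and
$$M-\Delta_x\sim_\Q\Big(N-\frac c\mu\Big)B_{t'}+\Big(u-\frac{cs}\mu\Big)f^*L.$$
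By (\ref{eq:u}), the right hand side equals $(N-c/\mu)(B_{t'}+s_1f^*L)+c_1f^*L$ for some rational numbers $s_1>\phi(t')$ and $c_1>d/\eps(L)$. So Lemma \ref{lem:absolute} applies at every $x$, and $K_X+M=NB_{t'}+uf^*L$ is free along $X_\eta$. Since $u>0$, this gives
$$N\phi(t')\leq u\leq\Big(N-\frac c\mu\Big)\phi(t')+\frac{cs}\mu+h.$$
The number $N$ cancels, and we are left with $\phi(t')-s\leq\mu h/c$. Letting $s$ decrease to $\phi(t)$ proves the claim.
\smallskip

By convexity, for $t>0$ we get
$$\frac{\phi(t)}t\leq\frac{\phi(t')-\phi(t)}{t'-t}\leq\mu h.$$
So $B_t+t(2\mu-\nu)hf^*L$ is free along $X_\eta$. Writing $G=K_{X/Y}+\nu(K_X+hf^*L)$, this divisor is
$$A+tG+t(\mu-\nu)(K_X+2hf^*L).$$
Given $t$, take $\mu$ so close to $\nu$ that $A-t(\mu-\nu)(K_X+2hf^*L)$ is also free along $X_\eta$. Adding the two divisors, we see that $2A+tG$ is free along $X_\eta$ for all $t>0$. This proves (i).
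\smallskip

(ii) Put $G=(1+\nu)K_X-f^*K_Y$ and fix a closed point $y\in Y$. There are connected \'etale covers $\tilde Y\to Y$ of arbitrarily large degree $l$. Let $\tilde f:\tilde X\to\tilde Y$ be the base change of $f$, let $\rho:\tilde X\to X$ be the projection, and let $\tilde y$ lie over $y$. The fibration $\tilde f$ satisfies our assumptions with the same $\nu$. We apply (i) to it with $L=\tilde y$ and $h=2$, and find that $\rho^*(A+tG)+2\nu t\tilde f^*\tilde y$ is free along the generic fiber.

Given a closed point $x\in X_\eta$, choose an effective representative of this divisor that avoids the finite set $\rho^{-1}(x)$, and push it forward. This shows that $A+tG+(2\nu t/l)f^*y$ is free along $X_\eta$. For $l\gg0$ so is $A-(2\nu t/l)f^*y$, and hence so is $2A+tG$.
\smallskip

(iii) Put $\Theta=(1+\nu)D+\nu hL-K_Y$. Fix a closed point $x\in X_\eta$ and an ample Cartier divisor $A$ on $X$ not passing through $x$. Let $W$ be the normalization of the closure of $x$ in $X$, and let $g:W\to Y$ be the induced morphism.

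By (i), for each rational $t>0$ there is an effective $\Xi\sim_\Q A+tf^*\Theta$ on $X^0$ that avoids $x$. Its closure in $f^{-1}(Y^0)$ is $\Q$-Cartier, because $A+tf^*\Theta$ is. We restrict this closure to $g^{-1}(Y^0)$ and push it forward to $Y^0$. It follows that $g_*(A|_W)+t(\deg g)\Theta$ is $\Q$-effective on $Y^0$, and hence on $Y$. Since $t$ is arbitrary, $\Theta$ is pseudo-effective.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $l\geq2$, and let $p>2$ be a prime with $l\mid p+1$. The surfaces of Raynaud \cite{Ra78}, as generalized in \cite{Mu13}, are fibrations $f:X\to Y$ over curves of genus at least two. Away from a section at infinity they are given locally by $y^l=x^p-t$, where $dt$ generates $\omega_Y$. Here $J=(y^{l-1})$, so $\nu=l-1$. The complete horizontal curve $C=\{y=0\}$ misses the section at infinity, and
$$K_X\cdot C=\Big(\frac1l+\frac1p\Big)f^*K_Y\cdot C.$$
So $aK_X-f^*K_Y$ can be nef along $X_\eta$ only if $a\geq(1/l+1/p)^{-1}$. This lower bound tends to $l=1+\nu$ as $p\to\infty$.
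\end{rem}

\section{A birationality criterion on the base}\label{sec:crit}

\subsection{Poles of Hasse derivatives}
Let $Y$ be a normal projective variety of dimension $d\geq1$, and let $x_1,\dots,x_d$ be a separating transcendence basis of $\KK=k(Y)$. There is a unique $k$-algebra homomorphism
$$\tau:\KK\to\KK[[T_1,\dots,T_d]],\qquad\tau(\varphi)=\sum_\beta(\partial^{(\beta)}\varphi)\,T^\beta,$$
which is the identity modulo $(T)$ and sends $x_i$ to $x_i+T_i$. The operators $\partial^{(\beta)}$ are the Hasse derivatives. They preserve regular functions on any open set where $x_1,\dots,x_d$ are \'etale coordinates. At a closed point of such an open set, the order of $\varphi$ is the least $|\beta|$ for which $\partial^{(\beta)}\varphi$ does not vanish, and $\partial^{(\beta)}$ lowers the order by at most $|\beta|$.

Let $E_0\geq0$ be an integral divisor with $x_i\in H^0(Y,E_0)$ for all $i$, and put
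$$R=\dv(dx_1\wedge\dots\wedge dx_d)+(d+1)E_0\sim K_Y+(d+1)E_0.$$
The expression for the Jacobian in the proof of Lemma \ref{lem:nu} shows that $R\geq0$. The $x_i$ are \'etale coordinates on the smooth locus of $Y\setminus\Supp(R+E_0)$.

\begin{lem}\label{lem:poles}
Let $P$ be a prime divisor on $Y$, and let $\rho$ be its coefficient in $R$. Then for all $\varphi\in\KK^*$ and all $\beta$,
$$\ord_P(\partial^{(\beta)}\varphi)\geq\ord_P\varphi-2|\beta|(\rho+d).$$
\end{lem}
\begin{proof}
Let $\cO=\cO_{Y,P}$, let $\varpi$ be a uniformizer, and let $j$ be the coefficient of $P$ in $E_0$. Choose $y_1,\dots,y_d\in\cO$ whose differentials form a basis of $\Omega_{\cO/k}$. Let $\sigma:\cO\to\cO[[S_1,\dots,S_d]]$ be the Taylor homomorphism with $\sigma(y_i)=y_i+\varpi S_i$. Then $\sigma(\varpi)$ is $\varpi$ times a unit. So $\sigma$ extends to $\KK$, and $\sigma(\varphi)\in\varphi\,\cO[[S]]$ for all $\varphi\in\KK$. Since $\varpi^jx_i\in\cO$, we can write in vector notation
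$$\varpi^j(\sigma(x)-x)=\mathbf AS+Q(S).$$
Here $\mathbf A=\varpi^{j+1}\partial x/\partial y$ has entries in $\cO$, and $Q$ has entries in $(S)^2\cO[[S]]$. The determinant $g=\det\mathbf A$ has order
$$d(j+1)+\rho-(d+1)j\leq\rho+d.$$

By uniqueness, $\tau$ is obtained from $\sigma$ by substituting for $S$ the formal solution of $\sigma(x)-x=T$. Put $S=gS'$ and $T'=\varpi^jg^{-2}T$. After multiplication by the adjugate matrix of $\mathbf A$, this equation becomes
$$S'+\adj(\mathbf A)\,g^{-2}Q(gS')=\adj(\mathbf A)\,T'.$$
Its coefficients lie in $\cO$ and its linear part in $S'$ is the identity. So the solution $S'$ has entries in $\cO[[T']]$. Hence $\tau(\varphi)\in\varphi\,\cO[[T']]$, which gives the estimate.
\end{proof}

\subsection{Degrees of base components}
The following lemma is a variant of the self-intersection inequalities of \cite{Dem93,ELN96}. We use Fujita's approximation theorem, which holds in every characteristic (\cite{Tak07}, \cite[Section 3]{LM09}), in the following form. If $N$ is a big $\Q$-Cartier $\Q$-divisor on a $d$-dimensional projective variety, and $M_m$ is the free part of $|mN|$ on a model resolving its base ideal, then $M_m^d/m^d$ tends to $\mathrm{vol}(N)$ as $m$ becomes sufficiently divisible.

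Let $H$ be an ample $\Q$-Cartier $\Q$-divisor on $Y$ and let $y$ be a smooth closed point. For rational $t>0$ put
$$\Lambda_t=\{\Xi\geq0\mid\Xi\sim_\Q H,\ \mult_y\Xi\geq t\},\qquad Z_t=\bigcap_{\Xi\in\Lambda_t}\Supp\Xi.$$
The closed sets $Z_t$ increase with $t$. By a count of sections, $\Lambda_t\neq\emptyset$ when $t^d<H^d$.

\begin{lem}\label{lem:bezout}
Suppose that $t^d<H^d$. Let $V\ni y$ be an irreducible component of $Z_t$ of codimension $c$. Suppose that $\mult_V\Xi\geq\gamma>0$ for all $\Xi\in\Lambda_t$. Then $\gamma^c\,H^{d-c}\cdot V\leq t^d$.
\end{lem}
\begin{proof}
For sufficiently divisible $m$, let $W_m\subseteq H^0(Y,mH)$ be the space of sections vanishing to order at least $tm$ at $y$. Its base ideal $\mathfrak b$ has zero set $Z_t$. On the normalized blowup of $\mathfrak b$, write the pullback $H'$ of $mH$ as $M+E$, where $M$ is free and $E\geq0$ is defined by $\mathfrak b$. Since $H'$ and $M$ are nef,
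$$H'^d-M^d=\sum_{j=0}^{d-1}E\cdot M^j\cdot H'^{d-1-j}\geq E\cdot M^{c-1}\cdot H'^{d-c},$$
and each component of $E$ contributes nonnegatively to the last number.

Over the generic point of $V$ we have $M\sim-E$. So the components of $E$ that map onto $V$ contribute $e(\mathfrak b\cO_{Y,V})\,(mH)^{d-c}\cdot V$, where $e$ is the Samuel multiplicity (\cite[Section 4.3]{Ful98}). The ring $\cO_{Y,V}$ is regular and $\mathfrak b\cO_{Y,V}\subseteq\fm_V^{\lceil\gamma m\rceil}$, so this multiplicity is at least $(\gamma m)^c$. Therefore
$$M^d/m^d\leq H^d-\gamma^cH^{d-c}\cdot V.$$

The spaces $W_m$ are the complete linear series of the multiples of a $\Q$-divisor on the blowup of $y$, and this divisor has volume at least $H^d-t^d>0$. By Fujita approximation, the left hand side tends to this volume. The lemma follows.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:crit}
Let $L$ be an ample $\Q$-Cartier integral divisor on $Y$, put $\eps=\min\{1,\eps(L)\}$, and let $\alpha$ be a positive integer. Assume that

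(a) $L^{\dim V}\cdot V\geq1$ for all subvarieties $V$ meeting a dense open subset $U\subseteq Y$, and

(b) $aL-K_Y$ is pseudo-effective for all rational $a>\alpha/\eps$.

\noindent Put $w=\alpha+2d+2$. Then $\eps\geq(16\cdot3^dd^2w)^{-(d-1)}$, and $|mL|$ is birational for every $m\geq(16\cdot3^dd^2w)^d$.
\end{thm}
\begin{proof}
By (b) and Lemma \ref{lem:jets} (ii), applied to $G=mL-K_Y$,
\begin{equation}\label{eq:bir}
|mL|\text{ is birational for every integer }m>(\alpha+2d)/\eps.
\end{equation}
So the second assertion follows from the first. To prove the first, we may assume that $\eps=\eps(L)<1$. Put $b=16d^2w$.
\smallskip

\textbf{Step 1:} We construct differential operators with controlled poles.

Let $m_0$ be the least integer greater than $(\alpha+2d)/\eps$. Then $\alpha/\eps<m_0<m_0+1<w/\eps$. Choose a rational $\eps_1\in(\eps,1)$ with $m_0+1<w/\eps_1$.

By (\ref{eq:bir}) there are effective divisors $E_0\sim m_0L$ and $E_1\sim(m_0+1)L$, and $H^0(Y,E_0)$ generates the field $\KK$. So $H^0(Y,E_0)$ contains a separating transcendence basis $x_1,\dots,x_d$. We replace $L$ by the linearly equivalent divisor $E_1-E_0$, and put $H=L/\eps_1$.

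Let $R$ be as in Lemma \ref{lem:poles}. Let $\Sigma$ be the reduced divisor with support $\Supp(R+E_0+E_1)$, and put $B=2R+2d\Sigma$. For every integer $m\geq0$ we have
\begin{equation}\label{eq:diff}
\partial^{(\beta)}H^0(Y,mL)\subseteq H^0(Y,mL+|\beta|B).
\end{equation}
Indeed, along the components of $\Sigma$ this is Lemma \ref{lem:poles}. Along any other prime divisor, $L$ has coefficient zero and the $x_i$ are \'etale coordinates.

The divisors $wH-K_Y$, $wH-E_0$ and $wH-E_1$ are $\Q$-effective, and hence so is $(d+2)wH-R$. Moreover
$$B\leq(2d+2)R+2d(E_0+E_1),\qquad(2d+2)(d+2)+4d\leq16d^2.$$
So there is a $\Q$-divisor $B'\geq B$ with $B'\sim_\Q bH$. Fix a smooth closed point $y\in U\setminus\Supp B'$, and define $\Lambda_t$ and $Z_t$ using $H$ and $y$.
\smallskip

\textbf{Step 2:} Let $t\geq1$, and let $V$ be a subvariety with $y\in V\subseteq Z_t$. We show that $\mult_V\Xi>1/b$ for all $\Xi\in\Lambda_{3t}$.

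Suppose that this fails for some $\Xi$. Write $m\Xi=\dv\varphi+mH$, with $m$ so divisible that $mH$ is an integral multiple of $L$. Near $y$ the divisor $H$ is zero and the $x_i$ are \'etale coordinates. At a general closed point of $V$ the function $\varphi$ has order at most $m/b$. Hence there is $\beta$ with $|\beta|\leq m/b$ such that $\partial^{(\beta)}\varphi$ does not vanish identically on $V$. By (\ref{eq:diff}), the divisor
$$\Xi'=\frac1{2m}\Big(\dv(\partial^{(\beta)}\varphi)+mH+\frac mbB'\Big)$$
is effective. It satisfies $\Xi'\sim_\Q H$ and $\mult_y\Xi'\geq(3t-1/b)/2\geq t$, so $\Xi'\in\Lambda_t$. But its support does not contain $V$, which contradicts $V\subseteq Z_t$.
\smallskip

\textbf{Step 3:} We find a subvariety $V\ni y$ of positive dimension such that
\begin{equation}\label{eq:V}
H^{\dim V}\cdot V\leq3^{d(d-1)}b^{d-1}.
\end{equation}

If $H^d\leq3^{d(d-1)}$, take $V=Y$. Otherwise $Z_t\neq Y$ for all $t\leq3^{d-1}$. Since $\eps(H,y)\leq\eps/\eps_1<1$, there is a curve $C\ni y$ with $H\cdot C<\mult_yC$. Such a curve lies in the support of every member of $\Lambda_1$. So we can choose a chain
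$$C\subseteq V_0\subseteq V_1\subseteq\dots\subseteq V_{d-1},$$
in which $V_i$ is an irreducible component of $Z_{3^i}$. These $d$ varieties have dimensions between $1$ and $d-1$. Hence $V_{i-1}=V_i$ for some $i$; call this variety $V$. By Step 2, Lemma \ref{lem:bezout} applies to $V$ with $t=3^i$ and $\gamma=1/b$, and it gives (\ref{eq:V}).
\smallskip

Finally, $V$ meets $U$, so (a) gives $H^{\dim V}\cdot V\geq\eps_1^{-\dim V}\geq\eps_1^{-1}$. Thus $\eps_1^{-1}\leq(3^db)^{d-1}$. Letting $\eps_1$ decrease to $\eps$ completes the proof.
\end{proof}

\section{Effectivity of the Iitaka fibration}\label{sec:iitaka}

\subsection{Proof of Theorem \ref{thm:main}}
Write $K_X\sim_\Q f^*D$ with $D$ an ample $\Q$-Cartier $\Q$-divisor on $Y$.
\smallskip

\textbf{Step 1:} We descend $\ell\delta K_X$ to $Y$.

Since $\ell K_{X_\eta}\sim0$, we have $\ell K_X\sim N$ for a Cartier divisor $N$ whose support does not meet $X_\eta$. For sufficiently divisible $a$, the divisor $aN-a\ell f^*D$ is the divisor of a rational function without zeros or poles on $X_\eta$. This function belongs to $H^0(X_\eta,\cO_{X_\eta})=\KK$. Hence
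$$N=f^*D_1$$
for a $\Q$-Cartier $\Q$-divisor $D_1\sim_\Q\ell D$. Put $L=\delta D_1$.
\smallskip

\textbf{Step 2:} The divisor $L$ is integral and satisfies condition (a) of Theorem \ref{thm:crit}.

Choose finitely many closed points of $X_\eta$ whose degrees $n_i$ have greatest common divisor $\delta$. Let $W_i\subseteq X$ be their closures. By the projection formula, $n_iD_1=f_*(N|_{W_i})$ is an integral divisor. So $L$ is integral.

Let $U\subseteq Y$ be a dense open subset over which every $W_i$ is finite and flat. Let $V$ be a subvariety of dimension $j\geq1$ that meets $U$. Let $\zeta_i$ be the closure in $X$ of the flat pullback of the cycle $[V\cap U]$ to $W_i$. Then $f_*\zeta_i=n_i[V]$, and so
$$n_i\,D_1^j\cdot V=N^j\cdot\zeta_i\in\mathbb Z.$$
Therefore $\delta D_1^j\cdot V$ is an integer. It is positive because $D_1$ is ample, so $L^j\cdot V\geq1$.
\smallskip

\textbf{Step 3:} The divisor $L$ satisfies condition (b) with $\alpha=1+(d+2)\nu$.

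We have $D\sim_\Q L/(\ell\delta)$. By Theorem \ref{thm:pos} (iii), the divisor $(1+\nu+\nu h)L-K_Y$ is thus pseudo-effective for all rational $h\geq1+d/\eps(L)$. Condition (b) follows, since
$$1+2\nu+\frac{\nu d}{\eps(L)}\leq\frac{\alpha}{\min\{1,\eps(L)\}}.$$

Now $\alpha+2d+2\leq5d(1+\nu)$. By Theorem \ref{thm:crit}, the system $|mL|$ is therefore birational for every $m\geq M(d,\nu)$. Since $f^*L=\delta N\sim\ell\delta K_X$, pullback embeds $H^0(Y,mL)$ in $H^0(X,m\ell\delta K_X)$. So the ratios of the sections of $m\ell\delta K_X$ generate a field containing $\KK$. All these ratios lie in $\KK$, because $\ell K_{X_\eta}\sim0$. Hence the map defined by $|m\ell\delta K_X|$ is birationally equivalent to $f$.\qed

\subsection{Proof of Corollary \ref{cor:main}}
Since $X$ is smooth, $X_\eta$ is regular and we may take $\ell=b$. Note that $\delta$ divides the degree of every zero-cycle on $X_\eta$, and that in Theorem \ref{thm:main} we may replace $\ell\delta$ by any positive multiple of it.

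For (2), we have $\nu=0$, and the top Chern class of $X_\eta$ is a zero-cycle of degree $\pm c$.

For (3), a linear section shows that $\delta\mid v$, and Lemma \ref{lem:nu} gives $\nu\leq(n-d+1)v$.

For (1), an abelian variety has $b=\delta=1$ and $\nu=0$. K3 and Enriques surfaces are covered by (2), with $b=1$, $c=24$ and with $b\mid2$, $c=12$ respectively. A quasi-elliptic curve has $b=1$ and exists only for $p=2,3$. Over $\bar\KK$ it becomes the cuspidal cubic $y^2=x^3$, whose Jacobian ideal $(2y,3x^2)$ has colength $4$ if $p=2$ and $3$ if $p=3$. The formation of $J$ commutes with field extension, so $J$ defines an effective zero-cycle of degree $4$ or $3$ on $X_\eta$. Hence $\delta\mid12$ and $\nu\leq4$.\qed

\end{document}
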